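\documentclass[12pt]{amsart}
\usepackage{tikz}
\usepackage{amssymb}

\def\Wnodal{W_{\rm nodal}}
\def\Pic{\mathop{\rm Pic}\nolimits}
\def\Aut{\mathop{\rm Aut}\nolimits}
\def\nef{\mathop{\rm nef}\nolimits}
\def\Orth{{\rm O}}
\def\Oup{\Orth^{\uparrow}}
\def\nubar{{\bar{\nu}}}
\def\Wbar{\overline{W}_{\!246}(2)}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\sset{\subseteq}
\def\ip#1#2{\langle#1,#2\rangle}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\begin{document}

\title[Covering radii and Enriques surfaces]{Covering radii and Enriques surface automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Coble, Looijenga and
Cossec--Dolgachev on the automorphisms of an Enriques surface whose
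nodal curves, if there are any, all have the same numerical class
mod~$2$.  The ground field is any algebraically closed field.  The
central point is that Bertini involutions generate the level two
congruence subgroup of the numerical lattice.  We deduce this from
two facts: the $E_8$ lattice has covering radius~$1$, and $\sqrt2$ is
irrational.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec-intro}

\noindent
The purpose of this note is to simplify the proofs of two theorems
about the automorphism group of an Enriques surface $X$ over an
algebraically closed field.  We use the formulation and notation of
Allcock~\cite{Allcock}.  The numerical lattice $\Lambda$ is $\Pic X$
modulo torsion; it is even and unimodular of signature $(1,9)$.  The
future cone is the component of $\{v\in\Lambda\otimes\R\mid v^2>0\}$
containing the ample classes, and $\Oup(\Lambda)$ is the group of
isometries of $\Lambda$ that preserve it.  The theorems concern the
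image $\Gamma$ of $\Aut X$ in $\Oup(\Lambda)$.

Put $V=\Lambda/2\Lambda$, and let $W_{237}(2)$ be the subgroup of
$\Oup(\Lambda)$ acting trivially on~$V$.  (The name comes from
Vinberg's description of $\Oup(\Lambda)$ as a Coxeter group, which we
will not need.)  A nodal curve is a smooth rational curve on~$X$.

\begin{theorem}[No nodal curves]
\label{thm-unnodal}
If $X$ contains no nodal curve, then $W_{237}(2)\sset\Gamma$.
\end{theorem}

A vector $r\in\Lambda$ with $r^2=-2$ is a root, and its reflection is
$s_r(v)=v+(v\cdot r)r$.  The classes of nodal curves are the {\it
nodal roots}, and their images in $V$ are the {\it nodality classes}.
A nodal curve is determined by its root.  We regard the nef cone
$\nef(X)$, and all chambers below, as polyhedra in the hyperbolic
space $H^9$ of rays in the future cone.  It is standard that $\nef(X)$
is cut out by the inequalities $v\cdot r\geq0$ with $r$ nodal, that
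each nodal root gives a facet, and that $\nef(X)$ is a fundamental
chamber for the group $\Wnodal$ generated by these~$s_r$.

\begin{theorem}[One nodality class]
\label{thm-nodal}
Assume that $X$ has exactly one nodality class~$\nubar$.  Then its
stabilizer $\Oup(\Lambda)_\nubar$ is the Coxeter group with diagram
\begin{equation}
\label{eq-diagram}
\begin{tikzpicture}[line width=1pt, scale=.9, baseline=0pt]
\draw (0,0) -- (8,0);
\draw[line width=2.5pt] (8,0) -- (9,0);
\draw (3,0) -- (3,.8);
\foreach \i in {0,...,9} {\draw[fill=white] (\i,0) circle (.12);}
\draw[fill=white] (3,.8) circle (.12);
\foreach \i/\n in {0/1,1/2,2/3,3/4,4/5,5/6,6/8,7/9,8/10}
  {\node at (\i,-.45) {$r_{\n}$};}
\node at (9,-.45) {$\nu$};
\node at (3.45,.8) {$r_7$};
\end{tikzpicture}
\end{equation}
and has a fundamental chamber $C\sset\nef(X)$ with the following
properties.  Let $W_{246}$ be generated by the reflections in the
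simple roots $r_1,\dots,r_{10}$, and let $\Wbar$ consist of its
elements that act trivially on $\nubar^\perp\sset V$.
\begin{enumerate}
\item\label{item-union}
$\nef(X)=\bigcup_{w\in W_{246}}wC$.
\item\label{item-stabilizer}
The stabilizer of $\nef(X)$ in $\Oup(\Lambda)$ is $W_{246}$.  In
particular $\Gamma\sset W_{246}$.
\item\label{item-lower}
$\Wbar\sset\Gamma$.
\item\label{item-facets}
The facets of $\nef(X)$ form one orbit under $\Wbar$.
\item\label{item-curves}
The nodal curves form one orbit under $\Aut X$.
\end{enumerate}
\end{theorem}

\begin{remarks}
(a) Two simple roots have inner product $0$, $1$ or $2$ when their
nodes are unjoined, joined by an ordinary edge, or joined by the heavy
edge.

(b) From algebraic geometry we take the classical double covers of
quartic del Pezzo surfaces (fact~\ref{fact-bielliptic}), as the
earlier proofs do.  From lattice theory we take textbook properties of
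$E_8$ and $E_7$, which are stated where they are used.
\end{remarks}

Both theorems originate with Coble \cite{Coble}.  Proofs following
ideas of Looijenga appear in Cossec--Dolgachev \cite[\S2.10]{CD}; they
involve long calculations, partly by machine.  Allcock \cite{Allcock}
replaced these by a conceptual argument.  He enlarges the group
generated by the available involutions to a reflection group,
identifies that group by counting cusps, and compares indices in
finite orthogonal groups.  This strategy is carried out once for
theorem~\ref{thm-unnodal} and twice more for theorem~\ref{thm-nodal},
and five Coxeter polyhedra are involved.  More recently Brandhorst,
Martin and Schnieders \cite[Thm.~3.4]{BMS} proved
$W_{237}(2)\sset\Wnodal\Gamma$ for every Enriques surface.  They quote
the generation of $W_{237}(2)$ by Bertini involutions from
\cite{Allcock} and \cite[Prop.~8.3.2]{DK}.

Our main contribution is a direct proof of that generation theorem, by
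the descent in lemma~\ref{lem-descent}.  No reflection groups or
finite orthogonal groups enter into it.  For theorem~\ref{thm-nodal}
we borrow from \cite{BMS} the idea of working modulo $\Wnodal$, and we
prove the easy case of their result that we need.  This makes further
generation theorems unnecessary.  The only Coxeter polyhedron left is
the one in the statement, and we identify it without counting cusps.
The use of a covering radius to reduce vectors in a Lorentzian lattice
is familiar from Conway's work on ${\rm II}_{25,1}$
\cite[Ch.~27]{CS}.  The translations, the identity
\eqref{eq-commutator} and the simple roots of
section~\ref{sec-preparation} are as in \cite{Allcock}.

\section{Surfaces without nodal curves}
\label{sec-unnodal}

\noindent
We take $E_8$ to be positive definite, with inner product
$\ip{\ }{\ }$ and length~$|\ |$.  It is the only even unimodular
positive definite lattice of rank~$8$, and its covering radius is~$1$:
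every point of $E_8\otimes\R$ is within distance~$1$ of a lattice
point \cite[Ch.~4, \S8.1]{CS}.  We will use several times that
\begin{equation}
\label{eq-congruent}
\text{\it in a definite even lattice, roots congruent mod~$2$ agree up to sign.}
\end{equation}
Indeed, for such roots $\alpha,\beta$, the lattice vectors
$(\alpha\pm\beta)/2$ have even squared lengths summing to~$2$, so one
of them vanishes.

By a {\it null vector} we mean a primitive vector of $\Lambda$ on the
boundary of the future cone.  Distinct null vectors have positive
inner product.  Given a null vector $e$, unimodularity provides
$v\in\Lambda$ with $v\cdot e=1$, and then $f=v-(v^2/2)e$ is a null
vector with $e\cdot f=1$.  The orthogonal complement of $e$ and $f$ is
$E_8$ with its form negated.  So we get {\it coordinates at $e$}:
$$
(x;y,z)=x+ye+zf,\qquad (x;y,z)^2=2yz-|x|^2,
$$
with $x\in E_8$ and $y,z\in\Z$.  Note that $v=(x;y,z)$ has
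$v\cdot e=z$ and $v\cdot f=y$.  For $\lambda\in E_8$ the {\it
translation}
$$
T_\lambda(x;y,z)=
\bigl(x+z\lambda;\ y+\ip{x}{\lambda}+z|\lambda|^2/2,\ z\bigr)
$$
is an isometry fixing $e$.  When $z\neq0$ it adds $\lambda$ to $x/z$.
We have $T_\lambda T_\mu=T_{\lambda+\mu}$, and
$AT_\lambda A^{-1}=T_{A\lambda}$ for $A\in\Orth(E_8)$.

The {\it Bertini involution} of the pair $e,f$ is
$B(x;y,z)=(-x;y,z)$.  Let $S$ be the group generated by the Bertini
involutions of all such pairs.  Clearly $S\sset W_{237}(2)$.  A
conjugate of a Bertini involution is another one, so in any of our
coordinate systems
\begin{equation}
\label{eq-commutator}
T_{2\lambda}=(T_\lambda BT_\lambda^{-1})B\in S
\qquad\text{for all $\lambda\in E_8$.}
\end{equation}

\begin{lemma}[Stabilizers]
\label{lem-stabilizer}
Every isometry $g$ of $\Lambda$ fixing $e$ has the form $T_\lambda A$
with $\lambda\in E_8$ and $A\in\Orth(E_8)$.  If $g\in W_{237}(2)$, then
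$g\in S$.
\end{lemma}

\begin{proof}
Since $gf$ has norm~$0$ and inner product~$1$ with $e$, it equals
$(\lambda;|\lambda|^2/2,1)=T_\lambda f$ for some $\lambda$.  Then
$A=T_\lambda^{-1}g$ fixes $e$ and $f$.  If $g\in W_{237}(2)$ then
$\lambda\in2E_8$, so $T_\lambda\in S$ and $A$ is trivial mod~$2$.  By
\eqref{eq-congruent}, $A$ multiplies each simple root of $E_8$ by a
sign.  The signs agree because the Dynkin diagram is connected.  So
$A$ is $1$ or~$B$.
\end{proof}

The next lemma is the well-known inequality $\Phi(u)^2\leq u^2$ of
\cite[Cor.~2.7.1]{CD}.  We include a proof, and stress that $u$ need
not be rational.

\begin{lemma}
\label{lem-phi}
For each $u$ in the future cone there is a null vector $e$ with
$(u\cdot e)^2\leq u^2$.
\end{lemma}

\begin{proof}
Only finitely many null vectors have inner product with $u$ below a
given bound, so we may choose $e$ to minimize $u\cdot e>0$.  Take
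coordinates at $e$, and adjust them by a translation so that
$u=(x;y,z)$ has $|x/z|\leq1$.  Minimality gives $y=u\cdot f\geq z$.
Hence $u^2=2yz-|x|^2\geq z^2$.
\end{proof}

Now we come to the main step.  To bring two null vectors closer
together, we apply the translations \eqref{eq-commutator} at a third
one, chosen near the geodesic that joins them.

\begin{lemma}[Descent]
\label{lem-descent}
For any null vectors $a$ and $b$, there is $g\in S$ with
$a\cdot gb\leq2$.
\end{lemma}

\begin{proof}
Replace $b$ by an $S$-image for which $m=a\cdot b$ is least, and
suppose $m\geq3$.  Apply lemma~\ref{lem-phi} to $u=a+\sqrt2\,b$.  It
gives a null vector $e$ such that the nonnegative integers
$i=a\cdot e$ and $j=b\cdot e$ satisfy
\begin{equation}
\label{eq-key}
(i+\sqrt2\,j)^2\leq2\sqrt2\,m.
\end{equation}
If $e$ were $a$ or $b$, then $\{i,j\}=\{0,m\}$ and \eqref{eq-key}
would force $m\leq2\sqrt2<3$.  So $i,j>0$, and in coordinates at $e$
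we can write
$$
a=i\bigl(p;|p|^2/2,1\bigr),\qquad
b=j\bigl(q;|q|^2/2,1\bigr),\qquad
m=ij\,|p-q|^2/2.
$$
Applying $T_{2\lambda}\in S$ to $b$ replaces $q$ by $q+2\lambda$, and
cannot decrease $m$.  As $2E_8$ has covering radius~$2$, it follows
that $|p-q|\leq2$, that is, $m\leq2ij$.  Substituting this into
\eqref{eq-key} gives $(i-\sqrt2\,j)^2\leq0$.  This is impossible,
because $\sqrt2$ is irrational.
\end{proof}

\begin{theorem}
\label{thm-generation}
The Bertini involutions generate $W_{237}(2)$.
\end{theorem}

\begin{proof}
Let $g\in W_{237}(2)$ and let $a$ be a null vector.  After multiplying
$g$ by an element of $S$ we may assume $0\leq a\cdot ga\leq2$.  The
vector $(a-ga)/2$ lies in $\Lambda$, so its norm $-(a\cdot ga)/2$ is
even.  Therefore $a\cdot ga=0$, so $ga=a$, and $g\in S$ by
lemma~\ref{lem-stabilizer}.
\end{proof}

The automorphisms of $X$ come from the following classical
construction.  We state it in a form that also serves in
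section~\ref{sec-nodal}.

\begin{fact}[Bielliptic involutions]
\label{fact-bielliptic}
Let $e,f$ be null vectors with $e\cdot f=1$ and $e+f$ nef.  Assume that
at most one nodal root is orthogonal to $e+f$, and let
$K\sset\Lambda\otimes\Q$ be spanned by $e$, $f$ and this root, if it
exists.  Then some automorphism of $X$ acts by $1$ on $K$ and by $-1$
on $K^\perp$.
\end{fact}

Here is how this is read off from the theory of bielliptic maps
\cite[\S3.3]{CDL}, which is summarized in \cite[\S2.1]{BMS} and
\cite[\S4]{Dolgachev}.  Either $e$ and $f$ are both nef, or one of them
is nef and $\pm(e-f)$ is nodal.  In both cases a linear system of class
$2e+2f$ defines a morphism of degree~$2$ onto a quartic del Pezzo
surface, contracting exactly the nodal curves orthogonal to $e+f$.
The pullbacks of divisors span $\Q e+\Q f$ in the first case and
$\Q(e+f)$ in the second.  So the pullbacks and contracted curves
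together span $K$.  If the morphism were inseparable they would span
$\Lambda\otimes\Q$, whereas $\dim K\leq3$.  Hence there is a deck
transformation $\sigma$, which is regular because $X$ is minimal.  It
fixes $K$ pointwise, and $v+\sigma v\in K$ for all $v$.  So it negates
$K^\perp$.

\begin{proof}[Proof of theorem~\ref{thm-unnodal}]
Without nodal curves the whole future cone is nef, so
fact~\ref{fact-bielliptic} puts every Bertini involution in $\Gamma$.
Now apply theorem~\ref{thm-generation}.
\end{proof}

\section{Lattice preparation for one nodality class}
\label{sec-preparation}

\noindent
This section is about $\Lambda$ alone.  We fix a root $\nu$, write
$\nubar$ for its image in $V$, and determine the group
$H=\Oup(\Lambda)_\nubar$.

\begin{lemma}
\label{lem-root}
In suitable coordinates, $\nu$ lies in the $E_8$ summand.
\end{lemma}

\begin{proof}
Take coordinates at a null vector $e$ minimizing $|\nu\cdot e|$, and
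write $\nu=(x;y,z)$.  If $z\neq0$, use a translation to arrange
$0<|x/z|^2\leq2$.  (Make $x/z$ a root if it lies in $E_8$, and use the
covering radius otherwise.)  Then $2yz=|x|^2-2$ lies in $[0,2z^2)$, so
$|\nu\cdot f|=|y|<|z|$, contrary to the choice of~$e$.  Thus $z=0$ and
$x$ is a root of $E_8$.  A translation by $\lambda$ with
$\ip{x}{\lambda}=-y$ now makes $y=0$.
\end{proof}

We use such coordinates from now on.  The orthogonal complement of
$\nu$ in $E_8$ is $E_7$.  Its isometry group is its Weyl group
$W(E_7)$, and its covering radius is $\sqrt{3/2}$, attained exactly at
the points of $E_7^*\setminus E_7$
\cite[Ch.~4, \S8.2 and Ch.~21, \S3]{CS}.  Put
$$
L=\{x\in E_8\mid\ip{x}{\nu}\text{ is even}\}=E_7\oplus\Z\nu.
$$
Since $E_8\setminus L=(E_7^*\setminus E_7)+(\Z+\frac12)\nu$, we see
that
\begin{equation}
\label{eq-holes}
\text{\it $L$ has covering radius $\sqrt2$, attained exactly on $E_8\setminus L$.}
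\end{equation}

Let $r_1,\dots,r_7$ be simple roots for $E_7$, numbered as in
\eqref{eq-diagram}, and let $\theta$ be the highest root.  Define
$$
r_8=(-\theta;1,0),\qquad r_9=(0;-1,1),\qquad r_{10}=(-\nu;1,0).
$$
The inner products among $r_1,\dots,r_{10},\nu$ are those shown in
\eqref{eq-diagram}.  All eleven have positive inner product with
$(-x;y,1)$ when $y$ is large and $x$ is interior to the fundamental
alcove of $E_7\oplus\Z\nu$.  So they bound a polyhedron $C$ in $H^9$
with dihedral angles $\pi/2$ and $\pi/3$.  By the basic theorem on
reflection groups \cite{Vinberg}, their reflections generate a Coxeter
group $H_0$ with diagram \eqref{eq-diagram} and fundamental
chamber~$C$.  We define $W_{246}$ and $\Wbar$ as in
theorem~\ref{thm-nodal}.

Every simple root has even inner product with $\nu$, so $H_0\sset H$.
On the other hand each $r_i$ has inner product~$1$ with some simple
root.  Therefore
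\begin{equation}
\label{eq-only}
\text{\it $\nu$ is the only simple root whose image in $V$ is $\nubar$.}
\end{equation}
Finally, for any root $\alpha$ of $E_8$ the definitions give
\begin{equation}
\label{eq-affine}
s_{(-\alpha;1,0)}=T_{-\alpha}\,s_\alpha.
\end{equation}
Taking $\alpha=\theta$ and conjugating by $W(E_7)$ shows that $W_{246}$
contains $T_\lambda$ for every $\lambda\in E_7$.  Taking $\alpha=\nu$
then shows that $H_0$ contains $T_\lambda$ for every $\lambda\in L$.

\begin{lemma}
\label{lem-coxeter}
$H=H_0$.
\end{lemma}

\begin{proof}
Given $g\in H$, multiply it on the left by an element of $H_0$ so that
$ge=(x;y,z)$ has $z$ as small as possible.  Suppose $z>0$.  Using a
translation by $L$, we may assume that $|x/z|$ is the distance from
$x/z$ to $L$.  Then $y/z=|x/z|^2/2\leq1$ by \eqref{eq-holes}.  But
$s_{r_9}$ exchanges $y$ and $z$, so $y\geq z$.  Hence equality holds
and $x/z\in E_8\setminus L$.  Since $ge=z(x/z;1,1)$ is primitive,
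$z=1$, and so $ge\cdot\nu$ is odd.  This is absurd, because
$e\cdot\nu=0$ and $g$ fixes~$\nubar$.

So $z=0$ and $ge=e$.  Write $g=T_\lambda A$ as in
lemma~\ref{lem-stabilizer}.  Then $g\nu=(A\nu;\ip{A\nu}{\lambda},0)$ is
congruent to $\nu$ mod~$2$.  By \eqref{eq-congruent} this means
$A\nu=\pm\nu$ and $\lambda\in L$.  Thus $A$ lies in
$W(E_7)\times\{1,s_\nu\}$, and both $A$ and $T_\lambda$ lie in $H_0$.
\end{proof}

\begin{lemma}
\label{lem-orbit}
The orbits of $\nu$ under $W_{246}$ and $\Wbar$ coincide.
\end{lemma}

\begin{proof}
As $\Wbar$ is normal in $W_{246}$, it is enough to see that $W_{246}$
is generated by $\Wbar$ and elements fixing $\nu$.  The reflections in
$r_1,\dots,r_9$ fix $\nu$.  For $r_{10}$, choose $\alpha\in E_8$ with
$\ip{\alpha}{\nu}=1$, so that $\mu=2\alpha-\nu$ lies in $E_7$.  By
\eqref{eq-affine},
$$
s_{r_{10}}=T_\mu\cdot(T_{-2\alpha}\,s_\nu).
$$
The first factor lies in $W_{246}$ and fixes $\nu$.  So the second also
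lies in $W_{246}$, and it acts trivially on $\nubar^\perp$.
\end{proof}

\section{Surfaces with one nodality class}
\label{sec-nodal}

\noindent
Now suppose that all nodal roots of $X$ have the same image $\nubar$ in
$V$, and let $\nu$ be one of them.  The set $\Wnodal\Gamma$ is a group,
because $\Gamma$ permutes the nodal roots.  The following lemma is a
special case of \cite[Thm.~3.4]{BMS}.  Our hypothesis spares us their
analysis of singularities.

\begin{lemma}
\label{lem-modulo-nodal}
Every element of $\Oup(\Lambda)$ that acts trivially on
$\nubar^\perp\sset V$ lies in $\Wnodal\Gamma$.
\end{lemma}

\begin{proof}
Let $g$ be such an element.  For $\bar v\in V$, the difference
$g\bar v-\bar v$ is orthogonal to the hyperplane $\nubar^\perp$, so it
is $0$ or $\nubar$.  Thus $g$ acts on $V$ either trivially or as
$s_\nu$ does.  Since $s_\nu\in\Wnodal$, theorem~\ref{thm-generation}
reduces us to the case that $g$ is the Bertini involution $B$ of some
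pair $e,f$.

After conjugating by $\Wnodal$ we may assume that $e+f$ is nef.  Its
orthogonal complement is definite, so by \eqref{eq-congruent} it
contains at most one nodal root $r$.  In coordinates for this pair,
$r=(x;y,-y)$ with $|x|^2+2y^2=2$.  So $r$ is either $\pm(e-f)$ or
orthogonal to both $e$ and $f$.  In the latter case the automorphism of
fact~\ref{fact-bielliptic} acts as $s_rB$.  In the former case, or if
there is no $r$, it acts as $B$.  Either way $B\in\Wnodal\Gamma$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-nodal}]
Lemma~\ref{lem-coxeter} identifies $H=\Oup(\Lambda)_\nubar$ as the
Coxeter group \eqref{eq-diagram}.  The reflection in any nodal root
fixes $\nubar$, so $\nef(X)$ is a union of chambers of $H$.  One of
them, say $gC$ with $g\in H$, has a wall in the facet $\nu^\perp$.  Then
$g^{-1}\nu$ is a simple root with image $\nubar$, so $g\nu=\nu$ by
\eqref{eq-only}.  Transporting our coordinates by $g$, we may assume
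$C\sset\nef(X)$.

The wall between the chambers $wC$ and $ws_{r_i}C$ is orthogonal to
$wr_i$.  By \eqref{eq-only} neither $wr_i$ nor its negative is nodal,
so crossing this wall cannot take us out of $\nef(X)$.  By induction on
word length,
\begin{equation}
\label{eq-inside}
wC\sset\nef(X)\qquad\text{for all $w\in W_{246}$.}
\end{equation}

We can now prove \eqref{item-lower}.  Given $w\in\Wbar$, use
lemma~\ref{lem-modulo-nodal} to write $w=n\gamma$ with $n\in\Wnodal$
and $\gamma\in\Gamma$.  Then $wC$ lies in $n(\nef(X))$, and also in
$\nef(X)$ by \eqref{eq-inside}.  Since $\nef(X)$ is a fundamental
chamber for $\Wnodal$, we get $n=1$ and $w\in\Gamma$.

By \eqref{item-lower} and lemma~\ref{lem-orbit}, the root $w\nu$ is
nodal for every $w\in W_{246}$.  So each wall of each chamber in
\eqref{eq-inside} is either shared with another such chamber, or lies
in a facet $(w\nu)^\perp$ of $\nef(X)$.  As $\nef(X)$ is convex, these
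chambers fill it, and it has no other facets.  This proves
\eqref{item-union} and shows that the nodal roots are exactly the
vectors $w\nu$.  Lemma~\ref{lem-orbit} now gives \eqref{item-facets},
and together with \eqref{item-lower} it gives \eqref{item-curves}.

It remains to prove \eqref{item-stabilizer}.  By \eqref{item-union},
$W_{246}$ preserves $\nef(X)$.  Conversely, if $g\in\Oup(\Lambda)$
preserves $\nef(X)$, then it permutes the nodal roots and so lies in
$H$.  By \eqref{item-union}, $gC=wC$ for some $w\in W_{246}$.  Since
$H$ acts freely on its chambers, $g=w$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Allcock}
Allcock, D., Congruence subgroups and Enriques surface automorphisms,
arXiv:1601.00103.

\bibitem{BMS}
Brandhorst, S., Martin, G. and Schnieders, T., The cone conjecture for
Enriques surfaces in any characteristic, arXiv:2604.05827.

\bibitem{Coble}
Coble, A., The ten nodes of the rational sextic and of the Cayley
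symmetroid, {\it Amer. J. Math.} {\bf 41} (1919) 243--265.

\bibitem{CS}
Conway, J. H. and Sloane, N. J. A., {\it Sphere Packings, Lattices and
Groups}, 3rd ed., Springer, 1999.

\bibitem{CD}
Cossec, F. and Dolgachev, I., {\it Enriques Surfaces I}, Progress in
Mathematics {\bf 76}, Birkh\"auser, 1989.

\bibitem{CDL}
Cossec, F., Dolgachev, I. and Liedtke, C., {\it Enriques Surfaces I},
Springer, 2025.

\bibitem{Dolgachev}
Dolgachev, I., A brief introduction to Enriques surfaces,
arXiv:1412.7744.

\bibitem{DK}
Dolgachev, I. and Kond\=o, S., {\it Enriques Surfaces II}, Springer,
2025.

\bibitem{Vinberg}
Vinberg, E. B., Hyperbolic reflection groups, {\it Russian Math.
Surveys} {\bf 40}:1 (1985) 31--75.

\end{thebibliography}
\end{document}
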